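\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HT}{\Omega\mathcal{T}}
\newcommand{\HM}{\Omega\mathcal{M}}
\newcommand{\sing}{\underline{\kappa}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
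\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Arf}{Arf}

\title[Disk pushing and strata of Abelian differentials]{Disk pushing and the components of strata of Abelian differentials over Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calderon and Salter that $r$--spin structures classify the non-hyperelliptic components of strata of abelian differentials over Teichm\"uller space. We also recover their computation of the monodromy groups of strata and their generating sets for $r$--spin mapping class groups. The proof works in every genus $g \ge 4$. It rests on two applications of the Birman exact sequence to a framed surface, and makes no use of the Torelli group, the Johnson homomorphism, or generators for subgroups of the symplectic group.
\end{abstract}

\maketitle

\section{Introduction}

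Let $\sing = (k_1, \dots, k_n)$ be a partition of $2g-2$. The abelian differentials of genus $g$ whose zeros have orders $k_1, \dots, k_n$ form a \emph{stratum} $\HM(\sing)$ over moduli space. Marking the underlying Riemann surface by a fixed closed surface $\Sigma_g$ gives a stratum $\HT(\sing)$ over Teichm\"uller space, on which the mapping class group $\Mod_g = \Mod(\Sigma_g)$ acts with quotient $\HM(\sing)$. A component of either space is \emph{hyperelliptic} if all of its Riemann surfaces are hyperelliptic.

Kontsevich and Zorich \cite{KZ} determined the components of $\HM(\sing)$. A marked differential carries a finer invariant than theirs. For $r = \gcd(\sing)$, the winding number of a curve relative to the horizontal direction is well defined modulo $r$, and the resulting function on curves is an \emph{$r$--spin structure}. Calderon and Salter \cite{CS1} showed that for $g \ge 5$ this is a complete invariant of non-hyperelliptic components. Our purpose is to give a short and elementary proof of their theorem.

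\begin{maintheorem}[Classification of components]\label{thm:A}
Let $g \ge 4$, let $\sing$ be a partition of $2g-2$, and put $r = \gcd(\sing)$. Taking the $r$--spin structure is a bijection from the set of non-hyperelliptic components of $\HT(\sing)$ to the set of $r$--spin structures on $\Sigma_g$. There are therefore $r^{2g}$ such components. If $r$ is even, then $(r/2)^{2g}\,2^{g-1}(2^g+1)$ of them have even Arf invariant and $(r/2)^{2g}\,2^{g-1}(2^g-1)$ have odd Arf invariant.
\end{maintheorem}

Write $\cG(\cH) \le \Mod_g$ for the stabilizer of a component $\cH$ of $\HT(\sing)$. This is the \emph{geometric monodromy group}: the image in $\Mod_g$ of the orbifold fundamental group of the corresponding component of $\HM(\sing)$. Write $\Mod_g[\sigma]$ for the stabilizer of an $r$--spin structure $\sigma$.

\begin{maintheorem}[Monodromy]\label{thm:B}
If $g \ge 4$ and $\cH$ is a non-hyperelliptic component of $\HT(\sing)$ with $r$--spin structure $\sigma$, then $\cG(\cH) = \Mod_g[\sigma]$.
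\end{maintheorem}

Both results follow from a statement about Dehn twists. Let $S$ be the complement of an open disk in $\Sigma_g$. A framing $\phi$ of $S$ assigns an integer winding number $\phi(c)$ to each oriented simple closed curve $c$, and it reduces to an $r$--spin structure $\phi_r$ on $\Sigma_g$ for each $r$ dividing $2g-2$. We write $\Mod(S)[\phi]$ for the stabilizer of $\phi$, and call $c$ \emph{admissible} if $\phi(c) = 0$.

A collection of curves is \emph{arboreal} if any two of them are disjoint or cross exactly once, and its intersection graph is a tree. It \emph{spans} a surface if that surface is a regular neighborhood of its union. Two of its curves are \emph{twins} if they are leaves of the tree which cross the same curve $m$, at crossings that are consecutive along $m$.

\begin{definition}[Seed]\label{def:seed}
A \emph{seed} for $\phi$ is a collection $\cN \cup \{c\}$ of admissible curves for which there is a properly embedded nonseparating arc $\alpha \subset S$ such that
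\begin{itemize}
\item $\cN$ is arboreal, contains a pair of twins, and spans the surface $S_\alpha$ obtained by cutting $S$ along $\alpha$;
\item $c$ crosses $\alpha$ exactly once.
\end{itemize}
\end{definition}

For example, an arboreal collection of admissible curves spanning $S$ is a seed if it has twins after some leaf $c$ is deleted. In that case $\alpha$ is the arc that cuts across the band following $c$.

\begin{maintheorem}[Generators]\label{thm:C}
Let $\phi$ be a framing of $S$.
\begin{enumerate}
\item\label{C1} If $g \ge 4$, the Dehn twists about the curves of any seed for $\phi$ generate $\Mod(S)[\phi]$.
\item\label{C2} Let $g \ge 3$, let $c_1, \dots, c_\ell$ be nonseparating curves with $\ell \ge 0$, and put
\[
r = \gcd(2g-2, \phi(c_1), \dots, \phi(c_\ell)).
\]
Then $\Mod_g[\phi_r]$ is generated by the image of $\Mod(S)[\phi]$ and the twists $T_{c_1}, \dots, T_{c_\ell}$.
\end{enumerate}
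\end{maintheorem}

The two particular generating sets of \cite{CS1} are recovered in Corollary \ref{cor:CS}.

\para{Relation to previous work}
Partial forms of Theorems \ref{thm:A} and \ref{thm:B} are due to Calderon \cite{Cal}. The proof in \cite{CS1} builds on Salter's paper \cite{Sal} and has two stages. The first obtains all admissible twists from a finite set of them, using the subsurface push subgroups and curve graphs of \cite{Sal} together with computations based on the $D_n$ relation. The second shows that admissible twists generate the stabilizer. It compares the two groups on the symplectic group, on the image of the Johnson homomorphism, and on the Johnson kernel, and it depends on Johnson's theorem that this kernel is generated by separating twists. Generating sets for framed mapping class groups in genus at least $5$ were later deduced from the closed case in \cite{CS2}.

Hamenst\"adt \cite{Ham} developed a different method, based on graphs of curves of winding number $\pm 1$, disk pushing, and induction on the genus. It yields Dehn twist generators for $r = 2$, and for the odd structure with $r = 4$ in genus $3$. The introduction of \cite{CS2} also reports work of hers recovering and extending the monodromy theorem of \cite{CS1}, so we claim no priority for the case $g = 4$.

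We keep the two-stage plan, along with several ideas from these papers. Pushing a boundary component of winding number $-1$, and generating such pushes from a tree of curves (Lemma \ref{lem:first}), are due to Salter \cite[\S\S8--9]{Sal}. The two relations in Section \ref{sub:relations} come from \cite[\S5]{CS1}, and the flat surfaces in Section \ref{sub:prototypes} are variants of those of \cite{Cal}. Section \ref{sub:spread} uses Putman's trick \cite{Put}, and it uses both sides of an admissible curve as in \cite[\S2]{Ham}. That a framed mapping class group can surject onto the full mapping class group of a capped surface is observed in \cite{BS}. Everything that we need from these sources is proved below. The only outside inputs are the classical facts listed in Sections \ref{sub:basic} and \ref{sub:mcg} and the theorem of Kontsevich and Zorich.

\para{Outline of Theorem \ref{thm:C}}
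We treat framings first and pass to the closed surface at the end. Each stage is then shortened by one observation.

In Section \ref{sec:finite} we cut $S$ along an \emph{arc} rather than a curve. Disk pushing acts transitively on the curves that cross the arc once, so a seed immediately yields every admissible curve of this kind. This property passes easily from one arc to a disjoint one, and hence spreads over the surface. The twist power $T_b^{2g-2}$, which accounts for the computations in the first stage of \cite{CS1}, is never needed.

In Section \ref{sec:stab} we cut along one admissible curve and cap one side. Every nonseparating curve on the capped surface lifts to an admissible curve, so only the disk-pushing group remains to be understood. Modulo a normal subgroup made of products of admissible twists, this group is nilpotent with cyclic commutator subgroup, and its action on framings can be read off directly. This replaces the entire analysis of the Johnson filtration.

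\para{Outline of Theorems \ref{thm:A} and \ref{thm:B}}
In Section \ref{sec:strata} we build square-tiled surfaces whose cylinders supply the generators of Theorem \ref{thm:C}. Shearing the cylinders places these generators in the monodromy group, and the theorem of Kontsevich and Zorich shows that every non-hyperelliptic component is a translate of one obtained in this way.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Framings and higher spin structures}

In this section we list the classical facts that we use, and then prove a change--of--coordinates lemma for framings. We write $\Sigma_{h,n}$ for a compact oriented surface of genus $h$ with $n$ boundary components, so that $S = \Sigma_{g,1}$. A \emph{handle} is a subsurface homeomorphic to $\Sigma_{1,1}$. Curves are simple and closed, and are usually not distinguished from their isotopy classes. A mapping class of a subsurface of $S$, or of a surface obtained by cutting $S$, is also regarded as a mapping class of $S$.

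\subsection{Basic properties}\label{sub:basic}
A \emph{framing} of $S$ is a homotopy class of nowhere vanishing vector fields. We identify it with its winding number function $\phi$ on oriented curves, which changes sign when the orientation is reversed. Mapping classes act by $(f\phi)(x) = \phi(f^{-1}x)$. Let $H = H_1(S;\Z)$, with intersection pairing $\pair{\cdot,\cdot}$. The following facts are standard \cite{Chi, HJ, Joh}.

\begin{itemize}
\item \emph{Twist--linearity.} We have $\phi(T_c(x)) = \phi(x) + \pair{x,c}\phi(c)$.
\item \emph{Coherence.} If the boundary curves of a subsurface $W$ are oriented with $W$ on the left, their winding numbers sum to $\chi(W)$.
\item \emph{Affine structure.} The group $H$ acts simply transitively on framings by $(\phi + v)(x) = \phi(x) + \pair{x,v}$. So there is a unique framing with prescribed values on any curves that form a basis of $H$.
\item \emph{Parity.} The rule $q_\phi([c]) = \phi(c) + 1 \pmod 2$ defines a function on $H/2H$ satisfying $q_\phi(v+w) = q_\phi(v) + q_\phi(w) + \pair{v,w}$. The \emph{Arf invariant} $\Arf(\phi) = \sum q_\phi(x_i)q_\phi(y_i) \in \Z/2\Z$ is independent of the symplectic basis $\{x_i, y_i\}$.
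\end{itemize}

By restriction, each subsurface with one boundary component has an Arf invariant. By coherence, separating curves have odd winding number, so \emph{admissible curves are nonseparating}. The \emph{admissible subgroup} $\T_\phi$ is generated by the twists about all admissible curves. Twist--linearity gives $\T_\phi \le \Mod(S)[\phi]$.

If $r$ divides $2g-2$, the reduction $\phi_r$ of $\phi$ modulo $r$ depends only on the isotopy class of a curve in $\Sigma_g$. These reductions are exactly the \emph{$r$--spin structures} on $\Sigma_g$ \cite{HJ}. There are $r^{2g}$ of them, and each is determined by its values on curves that form a basis of $H$. If $r$ is even, then $q_\phi$ and $\Arf(\phi)$ depend only on $\phi_r$.

\subsection{Background on mapping class groups}\label{sub:mcg}
The relations, generators and exact sequence below can be found in \cite[Chapters 3--5]{FM}.

\para{Relations}
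If $a$ and $c$ cross once, then $T_cT_a(c) = a$, and $(T_aT_c)^3$ preserves $a$ and reverses its orientation. For a chain of curves $c_1, c_2, \dots$, the \emph{chain relation} says that $(T_{c_1}T_{c_2})^6$, $(T_{c_1} \cdots T_{c_4})^{10}$ and $(T_{c_1} \cdots T_{c_5})^6$ each equal the product of the boundary twists of a regular neighborhood of the curves involved. The \emph{lantern relation} writes the product of the boundary twists of a four-holed sphere as a product of three twists, one for each way of splitting the boundary components into two pairs. Any one of the three curves may be prescribed.

\para{Generators}
For $h \ge 2$, the group $\Mod(\Sigma_{h,n})$ is generated by twists about nonseparating curves. The group $\Mod(S)$ is generated by the twists about the $2g+1$ Humphries curves, which are described in Section \ref{sub:spread}.

\para{Disk pushing}
Let $b$ be a boundary component of a surface $R$. Let $\overline R$ be obtained by capping $b$ with a disk centered at $p$, and assume $\chi(\overline R) < 0$. The Birman exact sequence says that $\Mod(R) \to \Mod(\overline R)$ is onto, and that its kernel $\Pi$ is a central extension
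\[
1 \to \pair{T_b} \to \Pi \to \pi_1(\overline R, p) \to 1,
\]
equivariantly with respect to $\Mod(R)$. We call an element of $\Pi$ a \emph{push} along its image in $\pi_1(\overline R,p)$. A simple loop $u$ at $p$ has two \emph{push-offs} $u_L, u_R \subset R$, which bound a pair of pants with $b$. With suitable conventions, $P_u = T_{u_L}T_{u_R}^{-1}$ is a push along $u$.

\para{Roses}
Present $Y = \Sigma_{h,1}$ as a regular $4h$--gon with opposite sides glued and a neighborhood of the vertex removed. The segments joining midpoints of opposite sides are simple loops $u_1, \dots, u_{2h}$ that generate the fundamental group at the center $p$. We call them a \emph{rose}. They cross pairwise at $p$, so any $2k$ of them have a regular neighborhood homeomorphic to $\Sigma_{k,1}$.

The two sides joined by $u_1$ span a rectangle. Each of the other two sides of this rectangle is a nonseparating arc that runs parallel to $u_1$ and crosses every other $u_i$ once. By the classification of surfaces, we obtain the following. Given a nonseparating arc $\alpha \subset Y$, a boundary component $b$ of the cut surface $Y_\alpha$, and an interior point $p \notin \alpha$, there is a rose at $p$ in which $u_1$ is parallel to $b$ in $Y_\alpha$ and every other $u_i$ crosses $\alpha$ once.

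\subsection{Change--of--coordinates}
Suppose that $a$ is admissible and that $a, u, u'$ bound a pair of pants. We call $P = T_uT_{u'}^{-1}$ a \emph{slide of $a$ along $u$}. Orient the curves so that $[u] - [u'] = \pm[a]$. Coherence gives $\phi(u) - \phi(u') = \varepsilon$ with $\varepsilon = \pm 1$. By twist--linearity,
\begin{equation}\label{eq:slide}
\phi(Px) = \phi(x) + \varepsilon\pair{x,u} \quad\text{and}\quad [Px] \in [x] + \Z[a] \qquad \text{whenever } \pair{x,a} = 0.
\end{equation}

The next lemma is well known \cite{RW, Kaw, Sal}. We include the proof for completeness.

\begin{lemma}\label{lem:cc}
Let $\phi$ be a framing of $S = \Sigma_{g,1}$.
\begin{enumerate}
\item\label{cc1} Every handle contains an admissible curve.
\item\label{cc2} If $g \ge 2$, framings with equal Arf invariants lie in the same $\Mod(S)$--orbit. In particular, for any $j,k \in \Z$ there is a geometric symplectic basis with $\phi(x_1) = j$ and $\phi(y_1) = k$.
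\item\label{cc3} If $g \ge 3$, then $\Mod(S)[\phi]$ acts transitively on oriented nonseparating curves of any given winding number.
\item\label{cc4} If $g \ge 2$, if $v \in H$ is primitive, and if $k \equiv q_\phi(v) + 1 \pmod 2$, then some curve in the class $v$ has winding number $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take curves $x,y$ in the handle that cross once. Twisting each about the other performs the Euclidean algorithm on $(\phi(x), \phi(y))$.

(2) By (1) there is a geometric symplectic basis with every $x_i$ admissible. Put $m_i = \phi(y_i)$. For $i \ne j$, take a pair of pants lying to the left of $x_i$ and $x_j$, with third boundary curve $z$ in the class $[x_i] + [x_j]$. Then $\phi(z) = 1$, so applying $T_z^{\pm 1}$ to the basis adds $\mp 1$ to both $m_i$ and $m_j$ and changes no other value. Reversing $x_i$ and $y_i$ negates $m_i$. These moves lead to a basis with $m_2 = \dots = m_g = 0$ and $m_1 \in \{0,1\}$, and $m_1$ is then determined by $\Arf(\phi)$. The first claim follows, because $\Mod(S)$ is transitive on geometric symplectic bases. For the second, the values $j,k$ on the first handle extend to framings of either Arf invariant.

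(3) Extend the given curve $x_1$ to a geometric symplectic basis with $x_2$ admissible. By \eqref{eq:slide}, sliding $x_2$ along $x_1$ lets us arrange $\phi(y_1) = 0$. The other basis curves lie in a copy of $\Sigma_{g-1,1}$ disjoint from $x_1 \cup y_1$, whose Arf invariant is $\Arf(\phi) + \phi(x_1) + 1$. By (2), they can be chosen with winding numbers depending only on this invariant. Two curves with equal winding numbers thus extend to bases with equal winding numbers, and a mapping class taking one basis to the other preserves $\phi$.

(4) Represent $v$ by a curve $x$. Choose $y$ crossing $x$ once, and $y'$ bounding a copy of $\Sigma_{1,2}$ with $y$. By coherence and twist--linearity, $(T_yT_{y'}^{-1})^m$ preserves $[x]$ and changes $\phi(x)$ by $\pm 2m$.
\end{proof}

\section{Generating the admissible subgroup}\label{sec:finite}

Throughout this section, $g \ge 4$ and $\cN \cup \{c_0\}$ is a seed for $\phi$, with arc $\alpha_0$. Let $\Gamma \le \T_\phi$ be the group generated by the twists about the seed, and let $V$ be the $\Gamma$--orbit of the unoriented curve $c_0$. Every $v \in V$ is admissible and satisfies $T_v \in \Gamma$.

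\begin{proposition}\label{prop:finite}
Every admissible curve lies in $V$. Hence $\Gamma = \T_\phi$, and this group acts transitively on admissible curves.
\end{proposition}

\subsection{Cappable arcs}
Let $\alpha$ be a properly embedded nonseparating arc. Then $S_\alpha \cong \Sigma_{g-1,2}$, and each boundary component of $S_\alpha$ consists of a copy of $\alpha$ and a segment of $\partial S$. We call $\alpha$ \emph{cappable} if one of these components $b$, oriented with $S_\alpha$ on its left, has $\phi(b) = -1$. We call $b$ the \emph{rim} of $\alpha$. We view it as a curve in $S$, and move it into the interior of $S_\alpha$ when twisting about it.

The condition $\phi(b) = -1$ means that the framing extends to the surface $\overline{S_\alpha} \cong \Sigma_{g-1,1}$ obtained by capping the rim. It also implies that
\begin{equation}\label{eq:rim}
\phi(T_b^k(c)) = \phi(c) \pm k \qquad \text{if $c$ crosses $\alpha$ exactly once.}
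\end{equation}
Let $L_\alpha \le \pi_1(\overline{S_\alpha}, p)$ be the group of loops along which some push belongs to $\Gamma$.

\begin{definition}
A cappable arc is \emph{good} if $V$ contains every admissible curve that crosses it at most once.
\end{definition}

\begin{lemma}[Pushing criterion]\label{lem:criterion}
Let $\alpha$ be cappable. If $L_\alpha = \pi_1(\overline{S_\alpha},p)$ and some $c \in V$ crosses $\alpha$ exactly once, then $\alpha$ is good.
\end{lemma}

\begin{proof}
Let $c'$ be an admissible curve crossing $\alpha$ once. We may assume that it does so at the same point as $c$. In $S_\alpha$, both curves become arcs from the rim $b$ to the other boundary component, with the same endpoints. So $c' = f(c)$ for some $f \in \Mod(S_\alpha)$.

The complement in $S_\alpha$ of a neighborhood of $b \cup c$ is obtained from $\overline{S_\alpha}$ by removing a half-disk along the boundary. The stabilizer of $c$ in $\Mod(S_\alpha)$ therefore surjects onto $\Mod(\overline{S_\alpha})$, and we may take $f$ to be a push. By hypothesis, $f = T_b^k\gamma$ for some push $\gamma \in \Gamma$. Both $\gamma(c)$ and $c' = T_b^k\gamma(c)$ are admissible, so $k = 0$ by \eqref{eq:rim}. Thus $c' \in V$.

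Now let $a$ be an admissible curve disjoint from $\alpha$. It is admissible in the framed surface $\overline{S_\alpha}$, so it does not separate $S_\alpha$. Hence some curve $c'$ crosses each of $a$ and $\alpha$ once, and by \eqref{eq:rim} we may take $c'$ to be admissible. We have just shown that $c'$ and $T_a(c')$ lie in $V$. Therefore so does $a = T_{c'}T_a(c')$.
\end{proof}

\subsection{Finding good arcs}

\begin{lemma}\label{lem:first}
The arc $\alpha_0$ is cappable and good.
\end{lemma}

\begin{proof}
Let $a, a' \in \cN$ be twins crossing $m$. Their crossings with $m$ are consecutive and they meet no other curve of $\cN$, so they bound a pair of pants with a boundary component $b$ of $S_{\alpha_0}$. Coherence gives $\phi(b) = -1$.

After capping, this pair of pants becomes an annulus. Its core is a simple loop $u$ at $p$ which crosses $m$ once and has push-offs $a$ and $a'$. Hence $u \in L_{\alpha_0}$. Replacing $a$ and $a'$ by $u$ gives an arboreal collection that spans $\overline{S_{\alpha_0}}$, and we root its tree at $u$. For each curve $v$ of this collection, let $\gamma_v$ be a loop that travels from $p$ to $v$ along the ancestors of $v$, goes once around $v$, and returns the same way. Choose the path to each curve so that it extends the path to its parent. The loops $\gamma_v$ generate $\pi_1(\overline{S_{\alpha_0}},p)$, and $\gamma_u = u$.

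If $w$ is a child of $v$, then $w$ crosses $\gamma_v$ exactly once, so $T_w(\gamma_v)\gamma_v^{-1} = \gamma_w^{\pm 1}$. Since $T_w \in \Gamma$, the group $L_{\alpha_0}$ is invariant under $T_w$. By induction along the tree, it contains every $\gamma_v$. Lemma \ref{lem:criterion} now applies with $c = c_0$.
\end{proof}

Call two cappable arcs \emph{compatible} if their rims are disjoint and the union of the two arcs does not separate $S$.

\begin{lemma}\label{lem:propagate}
If $\alpha$ is good and $\alpha'$ is compatible with $\alpha$, then $\alpha'$ is good.
\end{lemma}

\begin{proof}
Some curve crosses $\alpha'$ once and misses $\alpha$. By \eqref{eq:rim}, twisting about the rim of $\alpha'$ makes it admissible. It still misses $\alpha$, so it lies in $V$. By Lemma \ref{lem:criterion}, it remains to show that $L_{\alpha'} = \pi_1(Y,p)$, where $Y = \overline{S_{\alpha'}}$.

The surface $Y$ is framed, and $\alpha$ is a cappable arc in $Y$ with the same rim $b$ as in $S$. The push-offs of a simple loop in $Y$ have the same winding number as the loop. Since $\alpha$ is good, we conclude:
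\begin{equation}\label{eq:loops}
\text{$L_{\alpha'}$ contains every admissible simple loop that crosses $\alpha$ at most once.}
\end{equation}
Choose a rose $u_1, \dots, u_{2g-2}$ at $p$ in which $u_1$ is parallel to $b$ in $Y_\alpha$ and every other $u_i$ crosses $\alpha$ once.

The surface $Y_\alpha$ contains a handle, and hence an admissible curve $a$. Choose a pair of pants in $Y_\alpha$ bounded by $b$, $a$ and a third curve $a'$. After an isotopy, we may assume that it contains $u_1$. By coherence, $a'$ is admissible. The fundamental group of the pair of pants is generated by simple loops parallel to $a$ and $a'$, so $u_1 \in L_{\alpha'}$ by \eqref{eq:loops}.

For $i \ge 2$, twist $u_i$ about a copy of $b$ lying between $\alpha$ and $u_1$. By \eqref{eq:rim}, a suitable number of twists gives an admissible simple loop. This loop crosses $\alpha$ once, and it is the product of $u_i$ with a power of $u_1$. So $u_i \in L_{\alpha'}$ by \eqref{eq:loops}.
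\end{proof}

\subsection{Spreading over the surface}\label{sub:spread}
Draw $S$ as a rectangle with a horizontal row of $2g$ holes, glued in consecutive pairs to give curves $x_1, \dots, x_g$. Let $h_1, \dots, h_g$ be adjacent smaller rectangles that meet $\partial S$ only along the bottom edge, with $h_i$ containing the $i$th pair of holes. Each $h_i$ becomes a handle in $S$, and the segment joining its two holes becomes a curve $y_i$. In $h_i \cup h_{i+1}$, let $z_i$ be the curve that encloses the second hole of $h_i$ and the first hole of $h_{i+1}$. Let $\beta_i$ be the arc that rises from the bottom edge, passes over these two holes, and returns to the bottom edge. The Humphries curves are $x_2$ together with the chain $x_1, y_1, z_1, y_2, \dots, z_{g-1}, y_g$.

A \emph{block} is a subsurface homeomorphic to $\Sigma_{2,1}$ that meets $\partial S$ in a single segment. We say that a block \emph{carries} a cappable arc if it contains the rim. Two examples of blocks are $A = h_1 \cup h_2$ and $B = h_2 \cup h_3$. The twist $T_{z_2}$ preserves $B$, and every other Humphries twist preserves $A$. So the stabilizers of $A$ and $B$ together generate $\Mod(S)$.

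\begin{proof}[Proof of Proposition \ref{prop:finite}]
We first claim that for each $f \in \Mod(S)$, the blocks $fA$ and $fB$ carry a compatible pair of cappable arcs. By Lemma \ref{lem:cc}(\ref{cc1}), we can precompose $f$ with maps supported in the $h_i$ so that every $f(x_i)$ is admissible. This does not change $fA$ or $fB$. By coherence, $f(\beta_1)$ and $f(\beta_2)$ are then cappable, with disjoint rims isotopic to $f(z_1)$ and $f(z_2)$. Their union does not separate, so the claim holds. The same construction shows that every block carries a cappable arc.

Call a block \emph{good} if it carries a good arc. Then \emph{all} the arcs it carries are good. Indeed, since $g \ge 4$, there is a second block disjoint from it. An arc carried by the second block is compatible with every arc carried by the first, so we may apply Lemma \ref{lem:propagate} twice.

By the claim and Lemma \ref{lem:propagate}, $fA$ is good if and only if $fB$ is good. The set of $f$ for which they are good is therefore invariant under right multiplication by the stabilizers of $A$ and $B$. We may draw the picture so that $A$ carries $\alpha_0$, and then this set contains the identity by Lemma \ref{lem:first}. So it is all of $\Mod(S)$.

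Every admissible curve is nonseparating, and so has the form $f(x_g)$. It is then disjoint from the good block $fA$, and hence lies in $V$.
\end{proof}

\section{Stabilizers of framings and spin structures}\label{sec:stab}

We now prove Theorem \ref{thm:C}. Section \ref{sub:relations} exhibits two kinds of elements of the admissible subgroup, and Section \ref{sub:curve} uses them to show that $\T_\phi = \Mod(S)[\phi]$. Section \ref{sub:r} passes to the closed surface.

\subsection{Two relations}\label{sub:relations}
In this subsection $\phi$ is an arbitrary framing of $S$, and $g \ge 3$.

\begin{lemma}\label{lem:five}
Let $W \cong \Sigma_{2,2}$ be a subsurface with boundary $d \cup e$. If an admissible curve $a$ cuts $W$ into two copies of $\Sigma_{1,2}$, then $T_dT_e \in \T_\phi$.
\end{lemma}

\begin{proof}
Orient $d$ with $W$ on its left, so that $\phi(d) = -2$ by coherence. Let $c_1, \dots, c_5$ be a chain spanning $W$. We can slide $a$ along nonseparating curves in either half of $W$, and these curves generate $H_1(W)/\Z[a]$. Every curve $x \subset W$ has $\pair{x,a} = 0$. So by \eqref{eq:slide}, for each $w \in H_1(W)$ some product of slides adds $\pair{x,w}$ to the winding number of every such $x$.

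The intersection matrix of $c_1, \dots, c_4$ is unimodular, so after applying such a product we may assume that these four curves are admissible. The curves $c_1, c_3, c_5, d$ bound a four-holed sphere, so $c_5$ is admissible by coherence. Now apply the chain relation.
\end{proof}

\begin{lemma}\label{lem:handle}
If $s$ bounds a handle, then $T_s \in \T_\phi$.
\end{lemma}

\begin{proof}
Let $h$ and $h'$ be disjoint handles with different Arf invariants, bounded by $s$ and $s'$. We claim that $T_sT_{s'} \in \T_\phi$.

Take an admissible curve $a$ in a third handle. Join $h$ to one side of $a$ and $h'$ to the other side by disjoint arcs. A neighborhood $W$ of the result is as in Lemma \ref{lem:five}. The complement of $h \cup h'$ in $W$ is a four-holed sphere, in which $a$ separates $\{s,d\}$ from $\{s',e\}$. The lantern relation writes $T_sT_{s'}T_dT_e$ as a product of $T_a$, $T_{a'}$ and $T_y$, where $a'$ separates $\{s',d\}$ from $\{s,e\}$ and $y$ separates $\{s,s'\}$ from $\{d,e\}$.

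The curves $a'$ and $d$ bound a copy of $\Sigma_{1,2}$, so $a'$ is admissible by coherence. The curve $y$ bounds a copy of $\Sigma_{2,1}$ containing $h$ and $h'$, which has Arf invariant $1$. The framing of $\Sigma_{2,1}$ that makes a chain $c_1, \dots, c_4$ admissible also has Arf invariant $1$, as one sees from the mod $2$ symplectic basis $c_1, c_2, c_1 + c_3, c_4$. By Lemma \ref{lem:cc}(\ref{cc2}) and the chain relation, $T_y \in \T_\phi$. Together with Lemma \ref{lem:five}, this proves the claim.

Now let $h$ be given. It is disjoint from a copy of $\Sigma_{g-1,1}$, so by Lemma \ref{lem:cc}(\ref{cc2}) we can prescribe the winding numbers on a basis of $h'$. If $\Arf(h) = 0$, prescribe $(0,0)$. Then $\Arf(h') = 1$, and $T_{s'} \in \T_\phi$ by the chain relation. If $\Arf(h) = 1$, prescribe $(0,1)$. Then $\Arf(h') = 0$, and $T_{s'} \in \T_\phi$ by the previous case. In both cases the claim gives $T_s \in \T_\phi$.
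\end{proof}

\subsection{The stabilizer of an admissible curve}\label{sub:curve}
Let $g \ge 4$ and fix an admissible curve $a$. Cutting along $a$ gives a surface $R$ with two new boundary components $a^+$ and $a^-$. The image $M$ of $\Mod(R)$ in $\Mod(S)$ is the stabilizer of $a$ as an oriented curve. Let $\overline R$ be obtained by capping $a^+$, and let $\Pi \le M$ be the image of the group of pushes. Put
\[
N = M \cap \bigcap_{\psi(a) = 0} \T_\psi,
\]
where $\psi$ ranges over \emph{all} framings for which $a$ is admissible. Since $M$ permutes these framings, $N$ is normal in $M$. Also $N \le \T_\phi$. The group $N$ contains $T_a$, and by Lemma \ref{lem:handle} it contains $T_s$ whenever $s \subset R$ bounds a handle in $S$.

Choose a copy of $\Sigma_{g-1,1}$ in the interior of $\overline R$ that contains the cap, and a rose $u_1, \dots, u_{2g-2}$ in it. For $i \ne j$, let $Y_{ij} \subset \overline R$ be a regular neighborhood of the union of $u_i$, $u_j$ and the cap. It is a handle. Its boundary $d_{ij}$ bounds a copy of $\Sigma_{1,2}$ in $S$ together with $a$.

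\begin{lemma}[Normal form]\label{lem:normal}
Every element of $\Pi$ is congruent modulo $N$ to an element
\begin{equation}\label{eq:normal}
P_{u_1}^{m_1} \cdots P_{u_{2g-2}}^{m_{2g-2}}\, T_{d_{12}}^{m}.
\end{equation}
\end{lemma}

\begin{proof}
The group $\pi_1(\overline R,p)$ is generated by the rose and a simple loop $u_0$ encircling $a^-$. One push-off of $u_0$ is parallel to $a^-$. The other bounds a pair of pants with $a^+$ and $a^-$, which is a handle in $S$. So $P_{u_0} \in N$. As $T_a \in N$, the image of $\Pi$ in $M/N$ is generated by $P_{u_1}, \dots, P_{u_{2g-2}}$.

Any two of the curves $d_{ij}$ lie in a neighborhood of four loops of the rose, which is a copy of $\Sigma_{2,1}$ in $\overline R$. Its complement in $\overline R$ is connected, contains $a^-$, and has genus $g - 3 \ge 1$. The complement therefore contains a curve $e$ that bounds a copy of $\Sigma_{1,2}$ with $a^-$. Applying Lemma \ref{lem:five} to every framing $\psi$ with $\psi(a) = 0$, we find that the twists about our two curves are both congruent to $T_e^{-1}$ modulo $N$. Thus all the $T_{d_{ij}}$ have the same image $z \in M/N$.

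The push $P_{u_i}$ is supported in $Y_{ij}$, so it commutes with $T_{d_{ij}}$. Hence $z$ commutes with the image of $\Pi$. In $\pi_1(Y_{ij},p)$, the commutator $[u_i,u_j]$ is conjugate to a simple loop parallel to the boundary. One push-off of this loop is $d_{ij}$, and the other bounds a handle in $R$. So $[P_{u_i}, P_{u_j}]$ maps to $z^{\pm 1}$. We can therefore reorder any word in the $P_{u_i}$ at the cost of a power of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(\ref{C1})]
By Proposition \ref{prop:finite}, it suffices to show that every $f \in \Mod(S)[\phi]$ lies in $\T_\phi$. We may multiply $f$ by elements of $\T_\phi$ at will.

Let $a$ and $c$ be curves of the seed that cross once. The group $\T_\phi$ is transitive on admissible curves, and it contains $(T_aT_c)^3$, which reverses $a$. So we may assume that $f \in M$.

Let $x \subset R$ be a curve that is nonseparating in $\overline R$. By \eqref{eq:slide}, sliding $a^+$ along a curve that crosses $x$ once changes $\phi(x)$ by $\pm 1$, and it does not change the isotopy class of $x$ in $\overline R$. So $x$ is isotopic in $\overline R$ to an admissible curve in $R$. Since $\Mod(\overline R)$ is generated by nonseparating twists, the admissible twists in $\Mod(R)$ generate a group that surjects onto $\Mod(\overline R)$. So we may assume that $f \in \Pi$.

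By Lemma \ref{lem:normal}, we may then assume that $f$ has the form \eqref{eq:normal}. Every curve $x \subset R$ has $\pair{x,d_{12}} = \pm\pair{x,a} = 0$, so \eqref{eq:slide} gives
\[
0 = \phi(fx) - \phi(x) = \sum_i \varepsilon_i m_i \pair{x,u_i}
\]
for fixed signs $\varepsilon_i$. The intersection form is nondegenerate on the span of the rose, so every $m_i$ vanishes. Thus $f = T_{d_{12}}^m$. The curve $d_{12}$ is nonseparating and has winding number $\pm 2$, so twist--linearity forces $m = 0$.
\end{proof}

\subsection{From framings to $r$--spin structures}\label{sub:r}

\begin{proof}[Proof of Theorem \ref{thm:C}(\ref{C2})]
The proposed generators preserve $\phi_r$. Let $G \le \Mod(S)$ be the preimage of the group that they generate in $\Mod_g$.

Let $I$ be the set of integers $k$ such that $T_c \in G$ for some oriented nonseparating curve $c$ with $\phi(c) = k$. By Lemma \ref{lem:cc}(\ref{cc3}), this then holds for every such $c$. The set $I$ contains $0$ and is closed under negation. If $j,k \in I$, Lemma \ref{lem:cc}(\ref{cc2}) gives curves $x,y$ with $\pair{x,y} = 1$ and winding numbers $j,k$. The curve $T_y(x)$ then shows that $j + k \in I$. So $I$ is a subgroup of $\Z$, and it contains each $\phi(c_i)$. Now let $a$ be admissible, and let $a'$ bound a pair of pants with $a$ and $\partial S$. Then $a'$ is isotopic to $a$ in $\Sigma_g$, and $\phi(a') = \pm(2g-2)$ by coherence. Hence $2g-2 \in I$, and so $r\Z \subset I$.

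Twist--linearity reads $T_c^{-1}\psi = \psi + \psi(c)[c]$ for any framing $\psi$. Combined with Lemma \ref{lem:cc}(\ref{cc4}), this gives the following move. If $\psi \in \phi + rH$, then
\begin{equation}\label{eq:move}
\psi + kv \in G\psi \qquad \text{for all primitive $v \in H$ and all $k \in r\Z$ with } k \equiv q_\psi(v) + 1 \pmod 2.
\end{equation}

Let $f \in \Mod(S)$ be a lift of an element of $\Mod_g[\phi_r]$, so that $f\phi = \phi + rw$ for some $w \in H$. Since $G$ contains the stabilizer of $\phi$, it suffices to show that $f\phi \in G\phi$.

We first find $\psi \in G\phi$ and an even $k \in r\Z$ with $f\phi \in \psi + kH$. If $r$ is even or $w \in 2H$, we can take $\psi = \phi$. Otherwise $r$ is odd, and expanding the definition of the Arf invariant gives
\[
\Arf(\phi) = \Arf(\phi + rw) = \Arf(\phi) + q_\phi(w).
\]
So $q_\phi(w) = 0$. Choose a primitive $v \in w + 2H$. By \eqref{eq:move}, we can take $\psi = \phi + rv$ and $k = 2r$.

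All framings in $\psi + kH$ have the same quadratic form $q$. By \eqref{eq:move}, they lie in a single $G$--orbit provided that $H$ is generated by primitive classes with $q = 1$. To check this, take a symplectic basis with $q(x_i) = 1$ for all $i$, using Lemma \ref{lem:cc}(\ref{cc1}). For $j \ne i$, one of the primitive classes $y_i$ and $y_i + x_j$ has $q = 1$.
\end{proof}

\section{Components and monodromy groups of strata}\label{sec:strata}

Fix $g \ge 4$ and $\sing = (k_1, \dots, k_n)$, and put $r = \gcd(\sing)$. The horizontal vector field of a differential has index $-k_i$ at a zero of order $k_i$, so its winding numbers modulo $r$ define an $r$--spin structure. This structure is locally constant on $\HT(\sing)$, and it is equivariant under $\Mod_g$. For a component $\cH$ with $r$--spin structure $\sigma$, we therefore have
\begin{equation}\label{eq:upper}
\cG(\cH) \le \Mod_g[\sigma].
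\end{equation}
The $\Mod_g$--orbits of components of $\HT(\sing)$ correspond to the components of $\HM(\sing)$, which are known.

\begin{theorem}[Kontsevich--Zorich {\cite[Theorem 1]{KZ}}]\label{thm:KZ}
Let $g \ge 4$. If $r$ is odd, then $\HM(\sing)$ has exactly one non-hyperelliptic component. If $r$ is even, it has exactly two, one for each value of the Arf invariant.
\end{theorem}

\subsection{Construction of prototypes}\label{sub:prototypes}

\begin{construction}\label{con:tree}
Let $\tau$ be a tree with $g$ vertices, embedded in the interior of a disk. Remove a small open disk around each vertex, and identify $\Sigma_g$ with the double of the resulting planar surface. Each vertex $v$ gives a curve $x_v$, namely the boundary of its hole, and each edge doubles to a curve.

Walking once around $\tau$, we pass $2g-2$ \emph{corners}, which are the segments into which the edges cut the curves $x_v$. Number them $0, \dots, 2g-3$ in order, and call the vertex at corner $0$ the \emph{root}. Join the corners to the outer boundary by disjoint arcs that avoid the edges, and let $e_0, \dots, e_{2g-3}$ be the doubles of these arcs. Define $\cC(\sing)$ to consist of the vertex curves, the edge curves, and the curves
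\[
e_0, \quad e_{k_1}, \quad e_{k_1 + k_2}, \quad \dots, \quad e_{k_1 + \dots + k_{n-1}}.
\]
\end{construction}

The collection $\cC(\sing)$ is arboreal. The edges and the $n$ chosen arcs cut the planar surface into $n$ sectors, and the $i$th sector has $k_i + 1$ sides on vertex curves. Each complementary region of $\cC(\sing)$ consists of two copies of a sector, glued along the outer boundary. So the $i$th region is a polygon with $4(k_i+1)$ vertices.

In particular, $\cC_0 = \cC(2g-2)$ has a single complementary disk. Form $S$ by removing from $\Sigma_g$ a small disk that misses all the curves in the construction. The $2g$ curves of $\cC_0$ span $S$ and form a basis of $H$. Let $\phi$ be the framing for which they are all admissible.

\begin{lemma}\label{lem:values}
We have $\phi(e_j) \equiv \pm j \pmod{2g-2}$. The Arf invariant of $\phi$ is the parity of the number of vertices of $\tau$ at even distance from the root.
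\end{lemma}

\begin{proof}
For $j \ge 1$, the sector between $e_0$ and $e_j$ doubles to a sphere with $j+2$ holes in $\Sigma_g$. It is bounded by $e_0$, $e_j$ and $j$ copies of edge curves. Coherence holds in $\Sigma_g$ modulo $2g-2$, and it gives the first claim.

For each vertex $v$, choose a corner $j(v)$ at $v$. The pairs $x_v, e_{j(v)}$ form a geometric symplectic basis, with $q_\phi(x_v) = 1$ and $q_\phi(e_{j(v)}) = j(v) + 1$. Corner $j$ is reached from the root by a walk along $j$ edges, so $j(v)$ has the same parity as the distance from the root to $v$.
\end{proof}

Suppose that corner $0$ is adjacent to an edge from the root to a leaf $v$ of $\tau$. After $x_v$ is deleted, the curve of this edge and $e_0$ are twins, so $\cC_0$ is a seed. We use two trees of this kind. The first is a star, rooted at its center. The second is a star with $g-2$ edges, rooted at its center, in which one edge has been subdivided. By Lemma \ref{lem:values}, their framings have Arf invariants $1$ and $0$ respectively.

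\begin{lemma}\label{lem:prototype}
For each of these two framings $\phi$, there is a non-hyperelliptic component $\cH$ of $\HT(\sing)$ with $r$--spin structure $\phi_r$ and with $\cG(\cH) = \Mod_g[\phi_r]$.
\end{lemma}

\begin{proof}
We apply the Thurston--Veech construction to $\cC(\sing)$. Call the vertex curves horizontal and the other curves vertical. Since the intersection graph is a tree, we can orient the curves so that every crossing of a horizontal curve with a vertical curve is positive. Give the dual cell decomposition one unit square for each crossing. The squares are glued by translations, and the $i$th complementary region yields a cone point of angle $2\pi(k_i+1)$. We obtain a point of $\HT(\sing)$ at which every curve of $\cC(\sing)$ is the core of a cylinder. Let $\cH$ be its component.

Cores of cylinders have winding number zero. So the $r$--spin structure of $\cH$ agrees with $\phi_r$ on the basis $\cC_0$, and hence equals $\phi_r$. Shearing a cylinder through one full turn gives a path in $\cH$ whose endpoints differ by the twist about the core. So $\cG(\cH)$ contains the twists about all the curves of $\cC(\sing)$. These curves include the seed $\cC_0$, and by Lemma \ref{lem:values} the greatest common divisor of $2g-2$ and their winding numbers is $r$. Theorem \ref{thm:C} and \eqref{eq:upper} now give $\cG(\cH) = \Mod_g[\phi_r]$.

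If $\cH$ were hyperelliptic, the class of the hyperelliptic involution would be constant on $\cH$, and would commute with $\cG(\cH)$. This group has finite index, so it contains a nontrivial power of every Dehn twist. The involution would then preserve every curve, which is false for $g \ge 3$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By Theorem \ref{thm:KZ}, every non-hyperelliptic component of $\HT(\sing)$ is a $\Mod_g$--translate of one of the components in Lemma \ref{lem:prototype}. Theorem \ref{thm:B} follows by conjugation.

Consider the equivariant map from non-hyperelliptic components to $r$--spin structures. By Theorem \ref{thm:B}, a component and its image have the same stabilizer, so the map is injective on each orbit. By Theorem \ref{thm:KZ}, either there is one orbit, or there are two and their images have different Arf invariants. So the map is injective. Every $r$--spin structure is the reduction of a framing, and by Lemma \ref{lem:cc}(\ref{cc2}) this framing is a translate of one of the two in Lemma \ref{lem:prototype}. So the map is surjective.

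Finally, let $r$ be even. Each quadratic form on $H/2H$ comes from $(r/2)^{2g}$ of the $r$--spin structures. Of the $2^{2g}$ forms, $2^{g-1}(2^g+1)$ are even and $2^{g-1}(2^g-1)$ are odd, because the sum of $(-1)^{\Arf(q)}$ over all forms is $(3-1)^g$. This gives the counts in Theorem \ref{thm:A}.
\end{proof}

\subsection{The generating sets of Calderon and Salter}
We close by recovering the explicit generators of \cite{CS1}. This is not needed for Theorems \ref{thm:A} and \ref{thm:B}. That paper uses two arboreal collections $a_0, \dots, a_{2g-1}$ spanning $S$.
\begin{enumerate}
\item The curve $a_5$ crosses $a_0, a_2, a_4, a_6$, the curve $a_1$ crosses $a_2$, the curve $a_3$ crosses $a_4$, and $a_6, \dots, a_{2g-1}$ is a chain.
\item The curves $a_1, \dots, a_{2g-1}$ form a chain, and $a_0$ crosses $a_5$.
\end{enumerate}
In each case, let $\phi$ be the framing that makes every $a_i$ admissible. The first collection is $\cC_0$ for a tripod with legs of lengths $1, 1, g-3$, rooted at its center. The second is $\cC_0$ for a path, rooted at its third vertex. By Lemma \ref{lem:values}, their Arf invariants are $\lceil g/2 \rceil - 1$ and $\lceil g/2 \rceil$ modulo $2$.

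\begin{corollary}\label{cor:CS}
For $g \ge 4$, the twists about either collection generate $\Mod(S)[\phi]$, and their images generate $\Mod_g[\phi_{2g-2}]$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:C}, it suffices to find a seed whose twists lie in the group $\Gamma$ generated by the $T_{a_i}$. In the first collection, $a_0$ is consecutive along $a_5$ with $a_2$ or $a_4$. Deleting $a_1$ or $a_3$ accordingly creates twins, so the collection is itself a seed.

For the second, view a neighborhood of the chain as the double cover of a disk branched over a horizontal row of points $p_1, \dots, p_{2g}$, with $a_i$ lying over $[p_i, p_{i+1}]$. The twists about the chain lift the standard half-twists, so $\Gamma$ contains a lift of every braid \cite[\S9.4]{FM}. The curve $a_0$ meets the cover in one lift of a vertical chord $\eta$ passing between $p_5$ and $p_6$.

Let $\eta'$ be the arc with the same endpoints as $\eta$ that goes down through $[p_2,p_3]$, up through $[p_4,p_5]$, and down through $[p_7,p_8]$. It also has five branch points on its left-hand side in the picture, namely $p_1, p_2, p_5, p_6, p_7$, so some braid takes $\eta$ to $\eta'$. A lift of this braid takes $a_0$ to an admissible curve $a_0'$ with $T_{a_0'} \in \Gamma$. The curve $a_0'$ crosses $a_2$, $a_4$ and $a_7$ once each, and misses the rest of the chain. Thus
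\[
\cN = \{a_0'\} \cup \{a_i : 1 \le i \le 2g-1,\ i \ne 4\}
\]
is arboreal, with twins $a_1$ and $a_3$.

Let $\beta$ be an arc that leaves the left side of the disk, runs closely around $[p_1,p_4]$, and returns. It crosses $\eta'$ twice, and the subarcs of $\beta$ and $\eta'$ between these crossings enclose exactly two branch points, $p_3$ and $p_4$. So $a_0'$ meets one lift of $\beta$ twice and misses the other lift $\alpha$. The arc $\alpha$ is disjoint from $\cN$ and crosses $a_4$ once.

A regular neighborhood $U$ of $\cN$ has Euler characteristic $2-2g = \chi(S_\alpha)$. The curves of $\cN$ are independent in $H$, so every component of $S_\alpha \setminus U$ meets $\partial S_\alpha$ as well as $\partial U$. These components have nonpositive Euler characteristics that sum to zero, so they are collars of $\partial S_\alpha$. Hence $\cN$ spans $S_\alpha$, and $\cN \cup \{a_4\}$ is a seed.
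\end{proof}

\end{document}
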